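\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{{\mathcal V}}
\newcommand{\sep}{\operatorname{sep}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Acylindrically hyperbolic groups without the $R_\infty$ property]
{Finitely generated acylindrically hyperbolic groups without the $R_\infty$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reidemeister classes; $R_\infty$ property; acylindrically hyperbolic groups; surface groups; small cancellation; Reidemeister zeta function.}
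\subjclass[2020]{Primary: 20E36, 20F67; secondary: 20E45, 20F06, 55M20.}

\begin{abstract}
Non-elementary hyperbolic groups have the $R_\infty$ property, and this has been extended to many families of finitely generated acylindrically hyperbolic groups. We show that it cannot be extended to all of them. There is a finitely generated torsion-free acylindrically hyperbolic group with an automorphism $\varphi$ such that every non-zero power of $\varphi$ has exactly one twisted conjugacy class. The group can be chosen to have property (T), or to be a quotient of a surface group with $\varphi$ induced by a given pseudo-Anosov map. More generally, the Reidemeister numbers $R(\varphi^n)$ can be any sequence of integers which counts the fixed points of the iterates of a map having a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. The orbits of the action $z\cdot g=zg\varphi(z)^{-1}$ of $G$ on itself are the Reidemeister classes, or twisted conjugacy classes, of $\varphi$. We write $R(\varphi)$ for the number of orbits. These classes index the fixed point classes of Nielsen theory, see \cite{Ji}. One says that $G$ has the $R_\infty$ property when $R(\varphi)=\infty$ for all $\varphi\in{\rm Aut}(G)$. The main geometric source of such groups is negative curvature, beginning with the following result of Levitt and Lustig \cite{LL} and Fel'shtyn \cite{Fe}.

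\begin{thmA}
Every non-elementary hyperbolic group has the $R_\infty$ property.
\end{thmA}

Among its extensions we quote the following one, due to Fournier-Facio, Iveson, Martino, Sgobbi and Wong \cite{FIMSW}.

\begin{thmB}
A finitely generated group has the $R_\infty$ property if it has infinitely many ends, or if it is non-elementary hyperbolic relative to finitely generated subgroups none of which is relatively hyperbolic.
\end{thmB}

The same paper treats many graph products. Generalized Higman groups and various Artin and Coxeter groups are treated in \cite{SV,So}.

The groups in Theorems A and B are \emph{acylindrically hyperbolic}: they admit a non-elementary acylindrical action on a hyperbolic space \cite{Os2}. This class also contains most mapping class groups and the groups ${\rm Out}(F_r)$, and it is the natural setting for a general form of Theorem A. Finite generation has to be assumed, because Dekimpe and Gon\c{c}alves \cite{DG1} showed that a free group of infinite rank does not have the $R_\infty$ property. So the question is:

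\medskip
\begin{center}
\emph{Does every finitely generated acylindrically hyperbolic group have the $R_\infty$ property?}
\end{center}
\medskip

\noindent There were reasons to expect that it does. Theorem B is proved with the automorphism-invariant quasimorphisms of Fournier-Facio and Wade \cite{FW}, which rest on work of Genevois and Horbez \cite{GH}. The same proof would cover the whole class, given a positive answer to \cite[Question 1.1]{Ge}. Also, for the fundamental group $\pi_g$ of a closed orientable surface of genus $g\ge2$, the property survives in rather small quotients: by \cite{DG2} it holds already for the nilpotent group $\pi_g/\gamma_5(\pi_g)$.

We show that the answer is no, even for quotients of $\pi_g$, and that the Reidemeister numbers can be prescribed. Our main results are as follows.

\medskip

{\bf Theorem \ref{main}.}
{\it Let $G_0\neq1$ be a finitely generated group and let $\varphi_0$ be an automorphism such that $G_0\rtimes_{\varphi_0}\Z$ is torsion-free and hyperbolic. Let $\nu_1,\nu_2,\ldots$ be non-negative integers with $\nu_1\ge1$. Then $G_0$ has a torsion-free acylindrically hyperbolic quotient $G$ on which $\varphi_0$ induces an automorphism $\varphi$ with
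\[ R(\varphi^n)=\sum_{k\mid n}k\,\nu_k\qquad\mbox{for all }n\ge1.\]
The quotient map can be taken to be injective on any given finite set.}

\medskip

{\bf Corollary \ref{one}.}
{\it Every non-elementary torsion-free hyperbolic group has a torsion-free acylindrically hyperbolic quotient $G$ with an automorphism $\varphi$ such that $R(\varphi^n)=1$ for all $n\neq0$. For $\pi_g$, $g\ge2$, one can take $\varphi$ to be induced by any given pseudo-Anosov map. Every $\varphi$-invariant quasimorphism on $G$ is bounded.}

\medskip

It follows that there are continuum many counterexamples with property (T), and that the Reidemeister zeta function of an automorphism of a finitely generated group can have a natural boundary, or diverge (Corollary \ref{zeta}).

The outline of the construction is the one Osin used to obtain finitely generated groups with two conjugacy classes \cite{Os1}. In the mapping torus we make two elements conjugate by an HNN extension, we kill the stable letter by a small cancellation relation, and we repeat. The difficulty is that such limits usually retain no negative curvature, and here arbitrarily high powers of every element have to occur in the relations.

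To deal with this we record acylindrical hyperbolicity in a single real function, whose translates satisfy an inequality of Behrstock type \cite{Be,BBF}. The function does not descend to the next quotient, because its value changes along the new relator. However, the inequality is needed only for translates by the fibre group $G$, and the relator can be made to travel very far from $G$ in the $\Z$-direction. There we undo the change, so slowly that all constants are almost unaffected. This modification is the main new ingredient. The related problem of which elements of an infinitely presented small cancellation group are generalized loxodromic was studied by Abbott and Hume \cite{AH}. Acylindrically hyperbolic groups with other unexpected properties were constructed by Minasyan and Osin \cite{MO}.

The paper has five further sections. Section 2 collects facts on hyperbolic groups. Section 3 gives the criterion for acylindrical hyperbolicity. In section 4 we modify the function, and in section 5 we pass it to a quotient. The main results are proved in section 6.

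\section{Some preliminaries on hyperbolic groups}

We use freely the stability of quasi-geodesics and the fact that local quasi-geodesics, at a large enough scale, are quasi-geodesics; see \cite{Gr,CDP}. Closed balls are written $B(x,r)$, and $(p|q)_x=\frac12(d(x,p)+d(x,q)-d(p,q))$ is the Gromov product.

Let $\Gamma$ be a proper geodesic space with $\delta$-slim triangles. For a closed $\delta$-quasiconvex set $Z$, let $p_Z$ denote any point of $Z$ nearest to $p$. There is a constant $\kappa\ge3\delta$, depending only on $\delta$, with the following properties.
\begin{itemize}
\item[(H1)] $d(p_Z,q_Z)\le d(p,q)+\kappa$.
\item[(H2)] If $d(p_Z,q_Z)>\kappa$, then every geodesic $[p_Z,q_Z]$ lies in the $\kappa$-neighbourhood of every geodesic $[p,q]$, and $d(p,q)>d(p,Z)$.
\item[(H3)] Suppose that the projections of $Z$ to $Z'$ and of $Z'$ to $Z$ have diameter at most $\Delta$. Let $z\in Z$ and $z'\in Z'$. Then every $p$ satisfies $d(p_Z,z'_Z)\le\Delta+\kappa$ or $d(p_{Z'},z_{Z'})\le\Delta+\kappa$.
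\end{itemize}
The first two are standard. For the third, assume by symmetry that $d(p,Z')\le d(p,Z)$ and apply (H2) with $q=p_{Z'}$.

In a torsion-free hyperbolic group, each non-trivial element lies in a unique maximal cyclic subgroup. This subgroup is malnormal and is the centralizer of the element. We call its generators \emph{primitive}. We also need the following standard fact about a Cayley graph of such a group.
\begin{itemize}
\item[(H4)] Fix finitely many pairwise non-conjugate maximal cyclic subgroups and $r>0$. Then the $r$-neighbourhoods of two distinct left cosets of these subgroups meet in a set of uniformly bounded diameter.
\end{itemize}

\begin{definition}
A \emph{fibred group} is a torsion-free hyperbolic group $E$ together with a homomorphism $h:E\to\Z$, an element $t$ with $h(t)=1$, and a finite generating set $S$ of $G=\ker h$, where $G\neq1$. We call $h$ the \emph{height}. A subset of $E$ is \emph{independent} if it consists of pairwise non-conjugate primitive elements of positive height.
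\end{definition}

Let $\varphi(g)=tgt^{-1}$ for $g\in G$. Since $z(gt^n)z^{-1}=zg\varphi^n(z)^{-1}t^n$, we have, as in any mapping torus,
\begin{equation}\label{torus}
R(\varphi^n)=\mbox{the number of $G$-conjugacy classes of elements of height $n$.}
\end{equation}

The next lemma is a variant of a lemma of Delzant used in \cite{LL}.

\begin{lemma}\label{primitive}
For each $k\ge1$, a fibred group has infinitely many conjugacy classes of primitive elements of height $k$.
\end{lemma}

\begin{proof}
Roots of elements of $G$ lie in $G$, so there is a primitive $g\in G$. Let $v=g^nt^k$ with $n$ large. By (H4), the path labelled $\cdots g^nt^kg^nt^k\cdots$ which runs along the cosets $v^i\langle g\rangle$ is a quasi-geodesic, with constants independent of $n$. So the stable translation length of $v$ tends to infinity with $n$. A root $z$ of $v$ moves this path by a uniformly bounded Hausdorff distance. Hence a long segment of $z\langle g\rangle$ stays near the path, and (H4) gives $z\langle g\rangle=v^i\langle g\rangle$ for some $i$. Thus $k$ divides $h(z)$, and $v$ is primitive.
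\end{proof}

Finally we recall the small cancellation theorem of Delzant and Gromov \cite{DeG}, in the form given by Coulon \cite{Co}. Let a torsion-free group $E'$ act properly and cocompactly on a proper geodesic $\delta$-hyperbolic space $X$. Let $1\ne\omega\in E'$, and let $Y\subseteq X$ be a closed set on which $\langle\omega\rangle$ acts cocompactly. Assume that $Y$ is \emph{strongly quasiconvex}: it is $2\delta$-quasiconvex, and its path metric exceeds $d_X$ by at most $8\delta$.

For $\rho\ge1$, the \emph{cone-off} $\dot X$ is the length space obtained by attaching a hyperbolic cone of radius $\rho$ along each translate of $Y$ \cite[Section 5]{Co}. The set $\dot X\setminus X$ is a disjoint union of open cones, and a path can leave the open cone over $gY$ only through $gY$. For $p,q\in X$ we have
\begin{equation}\label{compare}
d_{\dot X}(p,q)\le d_X(p,q),\qquad\mbox{and}\qquad d_{\dot X}(p,q)\le1\ \Rightarrow\ d_X(p,q)\le\pi\sinh\tfrac12<2 .
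\end{equation}
Let $K$ be the normal closure of $\omega$, and put $\bar E=E'/K$ and $\bar X=\dot X/K$.

\begin{theorem}[{\cite[Proposition 3.15 and Section 6]{Co}}]\label{sc}
There are absolute positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. Suppose that $\delta\le\delta_0$ and $\rho\ge\rho_0$, that every non-trivial power of $\omega$ has translation length at least $10\pi\sinh\rho$, and that for $g\notin\langle\omega\rangle$ the $5\delta$-neighbourhoods of $Y$ and $gY$ meet in a set of diameter at most $\Delta_0$. Then:
\begin{enumerate}
\item $\bar X$ is geodesic and satisfies $(p|q)_x\ge\min\{(p|z)_x,(z|q)_x\}-\delta_1$ for all $p,q,x,z$;
\item $\bar E$ is torsion-free and acts properly and cocompactly on $\bar X$;
\item for $x\in X$, the ball $B(x,\rho/20)$ of $\dot X$ maps isometrically onto the ball $B(\bar x,\rho/20)$ of $\bar X$.
\end{enumerate}
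\end{theorem}

\section{A criterion for acylindrical hyperbolicity}

Two real functions $f,f'$ on a set are called \emph{$\theta$-transverse} if there are $\alpha,\alpha'\in\R$ such that every point $p$ satisfies
\[ |f(p)-\alpha|\le\theta\qquad\mbox{or}\qquad|f'(p)-\alpha'|\le\theta .\]
If a group acts on the domain of $f$, we write $f_x(p)=f(x^{-1}p)$.

The metric in the next proof is modelled on the annulus systems of Bowditch \cite{Bo}; see also \cite{Su,PSZ}. The point of our formulation is that its hypotheses pass to limits.

\begin{proposition}\label{criterion}
Let $G$ be generated by a finite set $S$, and let $f:G\to\R$ satisfy:
\begin{enumerate}
\item $f_x$ and $f_y$ are $1$-transverse for all distinct $x,y\in G$;
\item $|f(p)-f(pg)|\le1$ for all $p\in G$ and $g\in S$;
\item for some $a\in G$ we have $f(a),f(a^3)\ge5$ and $f(a^{-1}),f(a^{-3})\le-5$.
\end{enumerate}
Then $G$ is virtually cyclic or acylindrically hyperbolic.
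\end{proposition}

\begin{proof}
A \emph{wall of $x$} is an ordered pair $V=(V^-,V^+)$ formed by the sets $\{f_x\le-3\}$ and $\{f_x\ge3\}$, in either order. It \emph{separates} $P$ from $Q$ if $P\subseteq V^-$ and $Q\subseteq V^+$. We start with two observations.

\smallskip
(a) \emph{For any walls $U,V$, one of the four sets $U^\pm\cap V^\pm$ is empty.} This is clear for walls of the same element. For walls of $x\ne y$, let $\alpha,\alpha'$ be given by (1). One side of $U$ misses $\{|f_x-\alpha|\le1\}$ and one side of $V$ misses $\{|f_y-\alpha'|\le1\}$. These two sides are disjoint.

\smallskip
(b) \emph{Only finitely many $x$ have a wall separating two given points $p,q$.} Fix an edge path from $p$ to $q$. By (2), for each such $x$ the path has a vertex $z$ with $|f_x(z)|\le\frac12$. The values of $f_x$ at $p,z,q$ are then pairwise more than $2$ apart. By (1), the same $z$ cannot serve two different $x$.

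\smallskip
Write $U<V$ if $U^+\cup V^-=G$. This implies $U^-\subseteq V^-$ and $V^+\subseteq U^+$, so the relation is transitive. It is irreflexive by (2) and (3). Let $\sep(P;Q)$ be the largest length $n$ of a chain $V_1<\cdots<V_n$ of walls separating $P$ from $Q$. It is finite by (b), and symmetric. Put $d(p,q)=\sep(p;q)+1$ for $p\neq q$, and $d(p,p)=0$. We claim that for all $p,q,z$,
\begin{equation}\label{split}
-2\le\sep(p;q)-\sep(p;z,q)-\sep(p,z;q)\le1 .
\end{equation}
For the upper bound, note that in a chain $z\notin V_j^+$ implies $z\in V_i^-$ for all $i>j$. For the lower bound, let $U_1<\cdots<U_k$ separate $p$ from $\{z,q\}$ and let $V_1<\cdots<V_l$ separate $\{p,z\}$ from $q$. We may assume $k,l\ge2$. A point outside $U_{k-1}^+\cup V_2^-$ would lie in $U_k^-\cap V_1^+$. The other three sets $U_k^\pm\cap V_1^\pm$ contain $p$, $z$ and $q$, which contradicts (a). So $U_{k-1}<V_2$, and \eqref{split} follows.

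The upper bound shows that $d$ is a $G$-invariant metric. Applying \eqref{split} three times gives $|(p|q)_z-\sep(z;p,q)|\le3$. So $d$ is hyperbolic once we show that
\[ \sep(z;p,q)\ge n-1,\qquad\mbox{where } n=\min\{\sep(z;p,r),\sep(z;r,q)\}.\]
Assume $n\ge2$. Let $U_1<\cdots<U_n$ separate $z$ from $\{p,r\}$ and let $V_1<\cdots<V_n$ separate $z$ from $\{r,q\}$. If $q\in U_{n-1}^+$ or $p\in V_{n-1}^+$, we are done. Otherwise $q\in U_n^-$ and $p\in V_n^-$, and the points $z,p,q,r$ contradict (a) for $U_n$ and $V_n$.

Now let $g=a^2$, and let $\alpha,\alpha'$ be given by (1) for $f,f_g$. We have $f\ge5$ at $a$ and $a^3$, while the values of $f_g$ there differ by at least $10$. Hence $\alpha\ge4$. In the same way the points $a^{-1}$ and $a$ give $\alpha'\le-4$. So the wall $V=(\{f\le-3\},\{f\ge3\})$ satisfies $V<gV$. As $a\in V^+\cap gV^-$, the point $g^ja$ lies in $g^iV^+$ for $i\le j$ and in $g^iV^-$ for $i>j$. Thus $d(a,g^ja)\ge|j|$, and $g$ is loxodromic.

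Let $k>r>0$, and suppose that $x\in G$ moves both $p=g^{-k}a$ and $q=g^ka$ by at most $r$. A point outside $V^-$ lies in $g^iV^+$ for all $i<0$, so it is at distance at least $k$ from $p$. Hence $xp\in V^-$, and similarly $xq\in V^+$. So $x^{-1}V$ separates $p$ from $q$. By (b) there are only finitely many such $x$, which is the WPD condition for $g$.

The space $(G,d)$ embeds isometrically and equivariantly in its injective hull, which is geodesic and hyperbolic \cite{La}. A group acting on a geodesic hyperbolic space with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem 1.2]{Os2}.
\end{proof}

During the construction we carry a function defined on the whole mapping torus.

\begin{definition}
Let $E$ be a fibred group, and let $\Gamma$ be its Cayley graph for some finite generating set, viewed as a metric graph. A \emph{$\theta$-coordinate} is a continuous function $f:\Gamma\cup\partial E\to\R$ such that
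\begin{enumerate}
\item $f_x$ and $f_y$ are $\theta$-transverse on $\Gamma$ for all distinct $x,y\in G$;
\item $|f(p)-f(pg)|\le\theta$ for all $p\in G$ and $g\in S$.
\end{enumerate}
\end{definition}

Between any two Cayley graphs of $E$ there is a continuous equivariant map which is the identity on $E$ and extends continuously to the boundary. Pulling back by this map, we may change the generating set without changing $\theta$ or $f|_E$.

By compactness, a coordinate is uniformly continuous on $\Gamma$, and for each $\eps>0$ there is a $D$ such that
\begin{equation}\label{flat}
|f(p)-f(q)|\le\eps\quad\mbox{whenever some geodesic $[p,q]$ avoids }B(1,D).
\end{equation}

\begin{lemma}\label{smooth}
Let $\psi:\Gamma\to\R$. Suppose that each point of $\Gamma\cup\partial E$ has an open neighbourhood $U$ such that $\psi$ varies by at most $\eps$ on $U\cap\Gamma$. Then there is a continuous function on $\Gamma\cup\partial E$ which is within $\eps$ of $\psi$ on $\Gamma$.
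\end{lemma}

\begin{proof}
Take a finite cover by such sets $U_i$, points $p_i\in U_i\cap\Gamma$, and a subordinate partition of unity $\chi_i$. The function $\sum_i\psi(p_i)\chi_i$ is as required.
\end{proof}

We will use generating sets of $E$ consisting of elements of height $1$, such as $\{t\}\cup tS$. Then $h$ extends linearly over the edges to a $G$-invariant $1$-Lipschitz function on $\Gamma$. In particular, every path labelled by a positive word is a geodesic.

\begin{lemma}\label{initial}
Every fibred group has a $\frac12$-coordinate $f$ such that $f(a),f(a^3)>6$ and $f(a^{-1}),f(a^{-3})<-6$ for some $a\in G$.
\end{lemma}

\begin{proof}
Use the generators $\{t\}\cup tS$, and let $\ell$ be the geodesic line through $\langle t\rangle$. For a large integer $n$, let $\psi(p)$ be $h(p_\ell)/n$ truncated to the interval $[-10,10]$. The lines $x\ell$, $x\in G$, are distinct. By (H2) and (H4) their mutual projections have uniformly bounded diameter. So by (H3), $\psi_x$ and $\psi_y$ are $O(1/n)$-transverse for distinct $x,y\in G$.

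By (H1), $|\psi(p)-\psi(q)|\le(d(p,q)+\kappa)/n$. By (H2), $\psi$ varies by at most $\kappa/n$ along any geodesic avoiding $B(1,10n+\kappa)$. So for large $n$, Lemma \ref{smooth} gives a $\frac12$-coordinate $f$ which exceeds $6$ at one end of $\ell$ and is less than $-6$ at the other.

The infinite normal subgroup $G$ has limit set $\partial E$. Hence the pairs of fixed points of its elements are dense in $\partial E\times\partial E$ \cite[8.2.G]{Gr}. Take an element of $G$ with attracting point in $\{f>6\}$ and repelling point in $\{f<-6\}$, and let $a$ be a high power of it.
\end{proof}

\section{Modifying a coordinate far from the fibre}\label{drift}

In this section and the next, $E$ is a fibred group with a $\theta$-coordinate $f$. We fix $u\ne t$ such that $\{t,u\}$ is independent, and put $m=h(u)$. Our aim is to impose a relation $wuw^{-1}=t^m$.

By Lemma \ref{primitive} we can extend $\{t,u\}$ to an independent set of four elements $\{t,u,b,c\}$ with $h(b)=h(c)=1$. Let $\Gamma$ be the Cayley graph for a set of generators of height $1$ which includes $t,b,c$ and $ut^{1-m}$. We represent $u$ by the positive word $(ut^{1-m})t^{m-1}$. Put
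\[ w=b^{N+1}c^{N+1}b^{N+2}c^{N+2}\cdots b^{2N}c^{2N}\qquad\mbox{and}\qquad W=N^{5/4}.\]
Thus $N\ll W\ll|w|=3N^2+N$.

Fix $\eps>0$. Choose $D$ as in \eqref{flat} and an integer $M>D+\kappa$. Then choose $\eta\in(0,\frac18]$ such that $|f(p)-f(q)|\le\eps$ whenever $d(p,q)\le4M\eta$. \emph{All statements in sections 4 and 5 are made for sufficiently large $N$.} The word ``bounded'' and the notation $O(N)$ refer to constants independent of $N$.

For $z\in\{t,u,b,c\}$, a \emph{$z$-line} is the geodesic line labelled $\cdots zzz\cdots$ through a coset $g\langle z\rangle$. A \emph{bar} is a path labelled $w$. It consists of \emph{syllables} on $b$-lines and $c$-lines, which meet at \emph{corners}. A \emph{strand} is a $t$-line, a $u$-line or a bar.

\begin{lemma}\label{strands}
Fix $r>0$. A segment of a strand which lies in the $r$-neighbourhood of a different strand has length at most $6N$.
\end{lemma}

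\begin{proof}
Suppose that a longer segment of $\sigma$ lies in the $r$-neighbourhood of $\sigma'$. Over some interval $J$ of heights, of length more than $5N$, points of $\sigma$ and $\sigma'$ of equal height are within $2r$ of each other. If neither strand is a bar, then $\sigma=\sigma'$ by (H4). So assume, by symmetry, that $\sigma$ is a bar.

Consider a corner of $\sigma$ whose height $j$ satisfies $I=(j-N/2,j+N/2)\subseteq J$. The strand $\sigma'$ has at most one corner over $I$. So on each side of $j$ there is a subinterval of $I$ of length $N/4$ over which neither strand has a corner. By (H4), both strands lie on the same line there. Hence $\sigma'$ is a bar, and it has a corner joining the same $b$-line and $c$-line as the given corner of $\sigma$. Since $\langle b\rangle\cap\langle c\rangle=1$, the two corners coincide.

This applies to two consecutive corners of $\sigma$, so the two bars share a whole syllable. The letter and the length of a syllable determine its position in $w$. Hence $\sigma=\sigma'$.
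\end{proof}

The \emph{track} of the bar from $g$ to $gw$ is the geodesic line which ascends the $t$-line to $g$, follows the bar, and ascends the $u$-line from $gw$. We also count the $t$-lines and $u$-lines as tracks. A track has exactly one point of each height. We call it \emph{rising} if it is a $t$-line or if the midpoint of its bar has height $\ge0$, and \emph{falling} otherwise.

The \emph{ray} of a rising track is its segment from height $-M$ up to height $W-M$. The ray of a falling track is its segment from height $M$ down to height $M-W$. We parametrize rays by $[0,W]$ and call the parameter the \emph{depth}. Note that points of depth $\ge2M$ have $|h|\ge M$. As $W\ll|w|$, a rising ray does not reach the top of its bar, and a falling ray does not reach the bottom.

The \emph{stem} of a track is that one of its strands along which its ray starts. The rays of all tracks with a given stem form a \emph{fan} $Z$. For example, the fan of a $t$-line consists of a segment of this line, starting at height $-M$, and the initial parts of the bars leaving its interior. The fan of a bar is a single ray. In every case there are finitely many rays, and they start at a common point $o_Z$. So their union, also denoted by $Z$, is $\delta$-quasiconvex. The group $G$ permutes the fans.

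\begin{lemma}\label{fans}
If a track $\gamma$ and a fan $Z$ have different stems, then the projection of $\gamma$ to $Z$ has diameter $O(N)$. Hence the projection of one fan to another has diameter at most some $\Delta=O(N)$.
\end{lemma}

\begin{proof}
A geodesic between two points of $Z$ stays near two rays. A ray uses at most two strands, and $\gamma$ uses at most three. So if the diameter exceeds a suitable multiple of $N$, then by (H2) some ray of $Z$ has a segment of length more than $6N$, in one of its strands, which stays boundedly close to the part of $\gamma$ in one of its strands. By Lemma \ref{strands} this is the same strand $\sigma$.

If $\sigma$ is a bar, then $\gamma$ is the track of that ray, and the stems agree. If $\sigma$ is a $t$-line, then the ray is rising, has stem $\sigma$, and lies at heights $\ge-M$. So $\gamma$ follows $\sigma$ to a height above $-M$, which means that $\gamma$ is rising with stem $\sigma$. The case of a $u$-line is symmetric. Each case contradicts the hypothesis.

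The last statement follows because the rays of a fan have a common point.
\end{proof}

For each fan $Z$ and each $p\in\Gamma$, choose a ray $\gamma$ of $Z$ and a depth $s$ such that $p_Z=\gamma(s)$ is a point of $Z$ nearest to $p$. As $G$ acts freely on $\Gamma$, we can do this $G$-equivariantly. We say that $p$ is \emph{deep} in $Z$ if $s>W/2$. For $x\in G$ put
\[ e_{x,Z}(p)=f_x(\gamma(\lambda(s)))-f_x(\gamma(2M)),\qquad\mbox{where}\quad\lambda(s)=\min\{2M,\ 4M(1-s/W)\}.\]
This is zero unless $p$ is deep in $Z$. While $s$ runs through the second half of the ray, $\gamma(\lambda(s))$ slowly retraces the first $2M$ steps, back to $o_Z$.

We say that $Z$ is \emph{near} $x\in G$ if $d(x,Z)\le M$. Then $x_Z$ has depth at most $2M$, so $d(x,o_Z)\le3M$. The modified function is
\[ \psi=f+\sum_{Z\ {\rm near}\ 1}e_{1,Z},\qquad\mbox{so that}\qquad\psi_x=f_x+\sum_{Z\ {\rm near}\ x}e_{x,Z}\quad(x\in G).\]

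\begin{lemma}\label{terms}
Let $x\in G$ and $p,q\in\Gamma$.
\begin{enumerate}
\item The point $p$ is deep in at most one fan $Z$ with $d(x,o_Z)\le9M$.
\item If $p$ is deep in such a fan, with chosen ray $\gamma$, then $|f_x(p)-f_x(\gamma(2M))|\le\eps$.
\item If $d(p_Z,q_Z)\le\eta W$, then $|e_{x,Z}(p)-e_{x,Z}(q)|\le\eps$.
\item If $d(p_Z,q_Z)\le\eta W$ for all $Z$ in some set of fans near $x$, then the values at $p$ and $q$ of the sum of the $e_{x,Z}$ over this set differ by at most $2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z,Z'$ are two such fans, the projections of $o_{Z'}$ to $Z$ and of $o_Z$ to $Z'$ have depth at most $36M$. By (H3), one of $p_Z,p_{Z'}$ has depth at most $36M+\Delta+\kappa<W/2$.

(2) A geodesic from $\gamma(2M)$ to $p$ lies in the $\delta$-neighbourhood of $\gamma([2M,s])\cup[p_Z,p]$. On the first set $|h|\ge M$, while $h(x)=0$. Each point of the second set has $p_Z$ as a nearest point in $Z$, so it is at distance at least $s/2>W/4$ from $o_Z$. The geodesic therefore avoids $B(x,D)$, and \eqref{flat} applies.

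(3) We may assume that $p$ is deep. The depths $s,s'$ of $p_Z,q_Z$ differ by at most $\eta W$, and $(p_Z|q_Z)_{o_Z}\ge3W/8$. So the two chosen rays stay boundedly close up to depth $3W/8$. If they differed on $[0,2M]$, one of them would enter, before depth $2M$, a bar which the other does not use. This would contradict Lemma \ref{strands}. So they agree on $[0,2M]$. Since $|\lambda(s)-\lambda(s')|\le4M\eta$, the claim follows from the choice of $\eta$.

(4) By (1), at most one term is non-zero at $p$, and at most one at $q$. Now apply (3).
\end{proof}

The last statement of the following proposition is the purpose of the modification.

\begin{proposition}\label{modified}
The function $\psi:\Gamma\to\R$ has the following properties.
\begin{enumerate}
\item $\psi_x$ and $\psi_y$ are $(\theta+3\eps)$-transverse for all distinct $x,y\in G$.
\item $\psi=f$ on $B(1,N)$, and $|\psi(p)-\psi(q)|\le|f(p)-f(q)|+2\eps$ whenever $d(p,q)\le N$.
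\item $\psi$ varies by at most $3\eps$ along any geodesic avoiding $B(1,2W)$.
\item For every track $\gamma$, $\psi$ varies by at most $4\eps$ on $\gamma\setminus B(1,2W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We distinguish two cases.

\medskip
{\bf Case 1:} $d(x,y)\le6M$. It suffices to find, for each $p$, a point $q$ with
\[ |\psi_x(p)-f_x(q)|\le2\eps\qquad\mbox{and}\qquad|\psi_y(p)-f_y(q)|\le2\eps .\]
If $Z$ is near $x$ or $y$, then $o_Z$ is within $9M$ of both. So $p$ is deep in at most one such fan. If there is none, take $q=p$. Otherwise let $Z$ be this fan, write $p_Z=\gamma(s)$, and take $q=\gamma(\lambda(s))$.

If $Z$ is near $x$, then $\psi_x(p)-f_x(q)=f_x(p)-f_x(\gamma(2M))$, and Lemma \ref{terms}(2) applies. If not, then $\psi_x(p)=f_x(p)$ is within $\eps$ of $f_x(\gamma(2M))$. This in turn is within $\eps$ of $f_x(q)$, because $\gamma$ avoids $B(x,D)$. The same argument works for $y$.

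\medskip
{\bf Case 2:} $d(x,y)>6M$. Now no fan is near both $x$ and $y$. We show that each $p$ satisfies $|\psi_x(p)-\psi_x(y)|\le3\eps$ or $|\psi_y(p)-\psi_y(x)|\le3\eps$. If the first inequality fails, then by \eqref{flat} and Lemma \ref{terms}(4) one of the following holds:
\begin{itemize}
\item[(I$_x$)] every geodesic $[p,y]$ meets $B(x,D)$;
\item[(II$_x$)] some fan $Z$ near $x$ has $d(p_Z,y_Z)>\eta W$.
\end{itemize}
If the second fails, we get (I$_y$) or (II$_y$), with the roles of $x$ and $y$ exchanged. We rule out all combinations.

Conditions (I$_x$) and (I$_y$) together give $d(x,y)\le2D$, which is false.

Suppose that (II$_x$) holds for $Z$ and (II$_y$) holds for $Z'$. Then $Z\ne Z'$. By (H1), $y_Z$ is within $3M+\kappa$ of $(o_{Z'})_Z$, and $x_{Z'}$ is within $3M+\kappa$ of $(o_Z)_{Z'}$. As $\eta W>\Delta+3M+2\kappa$, this contradicts (H3).

Suppose that (II$_x$) and (I$_y$) hold; the remaining combination is symmetric. Then $y$ is within $D+2\delta$ of one of the geodesics $[p,p_Z]$, $[p_Z,x_Z]$, $[x_Z,x]$. In the first case $d(p_Z,y_Z)\le D+2\delta+\kappa$ by (H1). In the second case $Z$ is near $y$. In the third case $d(x,y)\le2M$. All three are impossible.

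\medskip
(2) If $p\in B(1,N)$ and $Z$ is near $1$, then $p_Z$ has depth at most $2(N+3M)<W/2$. So $\psi(p)=f(p)$. The inequality follows from (H1) and Lemma \ref{terms}(4).

(3) A fan near $1$ lies in $B(1,W+3M)$. By (H2), the geodesic projects to it with diameter at most $\kappa$. Apply \eqref{flat} and Lemma \ref{terms}(4).

(4) By symmetry assume that $\gamma$ is rising. Let $Z$ be the fan with the same stem as $\gamma$. By Lemmas \ref{fans} and \ref{terms}(4), the sum of the terms coming from other fans varies by at most $2\eps$ on $\gamma$. If $Z$ is not near $1$, then $\gamma$ avoids $B(1,D)$, because its points with $|h|\le M$ lie in $Z$. In that case \eqref{flat} finishes the proof.

So let $Z$ be near $1$. We show that $f(p)+e_{1,Z}(p)$ is within $\eps$ of $f(o_Z)$ for every $p\in\gamma\setminus B(1,2W)$. Such a point lies below or above the ray of $\gamma$. If it lies below, then comparing heights gives $p_Z=o_Z$, so $e_{1,Z}(p)=0$. The segment of $\gamma$ from $p$ to $o_Z$ has heights $\le-M$, so \eqref{flat} applies. If $p$ lies above, then comparing heights shows that $p_Z$ has depth $W$. Since $\lambda(W)=0$, the claim is Lemma \ref{terms}(2).
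\end{proof}

\section{Merging Reidemeister classes}

We keep the notation of section \ref{drift}. The following theorem is the inductive step of the construction.

\begin{theorem}\label{step}
Let $E$ be a fibred group with a $\theta$-coordinate $f$. Let $\V$ be a finite set containing $t$, and let $u\notin\V$ be such that $\V\cup\{u\}$ is independent. Let $F\subseteq G$ be finite and let $\eps_0>0$. Then there is a quotient map from $E$ to a fibred group $\bar E$, respecting $h$, $t$ and $S$, such that:
\begin{enumerate}
\item $\bar u$ is conjugate to $\bar t^{\,h(u)}$;
\item the map is injective on $F$ and on $\V$, and the image of $\V$ is independent;
\item $\bar E$ has a $(\theta+\eps_0)$-coordinate $\bar f$ with $|\bar f(\bar p)-f(p)|\le\eps_0$ for all $p\in F$.
\end{enumerate}
\end{theorem}

We need several lemmas first. In them $O(\eps)$ denotes a quantity bounded by an \emph{absolute} constant times $\eps$. Let
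\[ E'=\langle E,\tau\mid\tau u\tau^{-1}=t^m\rangle ,\]
and let $\Gamma'$ be its Cayley graph, with $\tau$ added to the generators. Neither depends on $N$. The subgroup $\langle u\rangle$ is maximal cyclic and meets every conjugate of $\langle t\rangle$ trivially. So $E'$ is torsion-free and hyperbolic, and $\Gamma$ is quasi-isometrically embedded in $\Gamma'$ \cite{BF,KM}.

The graph $\Gamma'$ is a tree of copies of $\Gamma$. We call the components of $\Gamma'\setminus\Gamma$ the \emph{branches} of $\Gamma$. Each branch $C$ is attached along a coset of $\langle t^m\rangle$ or of $\langle u\rangle$, hence along a subset of a $t$-line or $u$-line $\ell_C$.

Put $\omega=w\tau^{-1}$. Extend the homomorphism $h$ to $E'$ by $h(\tau)=h(w)$, and let $G'$ be its kernel. Our quotient is
\[ \bar E=E'/\langle\!\langle\omega\rangle\!\rangle=E/\langle\!\langle wuw^{-1}t^{-m}\rangle\!\rangle .\]
The groups $G$ and $G'$ have the same image $\bar G$, and $G'$ is the full preimage of $\bar G$ in $E'$. An \emph{axis} is the path labelled $\cdots\omega\omega\omega\cdots$ through a coset $g\langle\omega\rangle$. It consists of bars, lying in distinct copies of $\Gamma$, joined by $\tau$-edges.

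\begin{lemma}\label{axes}
The axes are quasi-geodesics with constants independent of $N$. For fixed $r$, the $r$-neighbourhoods of the axes of two distinct cosets meet in a set of diameter $O(N)$.
\end{lemma}

\begin{proof}
The two halves of the path $\cdots ccc\,\tau^{-1}bbb\cdots$ are separated by a $t$-line. If they were asymptotic, half of a $b$-line would stay near this $t$-line, contrary to (H4). So this path is a quasi-geodesic. Each subpath of length $N$ of an axis lies in a bar or in a translate of this path. The first statement follows.

Suppose that the diameter in the second statement exceeds a suitable multiple of $N$. Since $N\ll|w|$, a segment of length more than $6N$ of a bar $\beta$ of one axis then stays boundedly close to a bar $\beta'$ of the other. After a translation, $\beta\subseteq\Gamma$. If $\beta'$ lay in a branch $C$, the segment would stay boundedly close to $\ell_C$, contrary to Lemma \ref{strands}. So $\beta'\subseteq\Gamma$, and the same lemma gives $\beta=\beta'$. Then the cosets are equal.
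\end{proof}

We extend $\psi$ to $\Gamma'$ by giving it the constant value $\psi(z_C)$ on each branch $C$, where $z_C\in\ell_C$ is a chosen point with $|h(z_C)|>2W$. By Proposition \ref{modified}(4), this is within $4\eps$ of the value of $\psi$ at any point of $\ell_C$ outside the ball $B(1,2W)$ of $\Gamma$.

\begin{lemma}\label{hnn}
On $\Gamma'$ the following hold.
\begin{enumerate}
\item $\psi_x$ and $\psi_y$ are $(\theta+O(\eps))$-transverse for all distinct $x,y\in G'$.
\item $\psi$ varies by $O(\eps)$ along any geodesic avoiding $B(1,3W)$.
\item For every axis $A$, $\psi$ varies by $O(\eps)$ on $A\setminus B(1,3W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $x=1$. Suppose first that $y\in E$, so that $y\in G$. On a branch $C$, both $\psi$ and $\psi_y$ are within $4\eps$ of their values at $z_C$, and Proposition \ref{modified}(1) applies. If $y\notin E$, then $\Gamma'$ is the union of the branch of $\Gamma$ containing $y\Gamma$ and the branch of $y\Gamma$ containing $\Gamma$. The function $\psi$ is constant on the first, and $\psi_y$ is constant on the second.

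(2) Let $[p,q]$ be such a geodesic. If it misses $\Gamma$, then $\psi$ is constant on it. Otherwise let $p',q'$ be its first and last points in $\Gamma$. Then $\psi(p)$ is within $4\eps$ of $\psi(p')$, and likewise for $q$. A geodesic of $\Gamma$ from $p'$ to $q'$ stays boundedly close to $[p,q]$, so it avoids $B(1,2W)$. Apply Proposition \ref{modified}(3).

(3) If $A$ misses $\Gamma$, then $\psi$ is constant on $A$. Otherwise $A$ meets $\Gamma$ in one bar, with track $\gamma$. The rest of $A$ lies in two branches, attached to the $t$-line and to the $u$-line used by $\gamma$. Each of these lines shares a half-line with $\gamma$. Apply Proposition \ref{modified}(4) to the two lines and to $\gamma$.
\end{proof}

Let $\kappa'$ be a quasiconvexity constant for the axes, independent of $N$, and let $Y$ be the closed $\kappa'$-neighbourhood of the axis of $\langle\omega\rangle$. The path metric of $Y$ exceeds the metric of $\Gamma'$ by at most $4\kappa'$. So $Y$ is strongly quasiconvex for a suitable hyperbolicity constant of $\Gamma'$, independent of $N$.

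Let $X$ be $\Gamma'$ with its metric multiplied by $N^{-3/2}$. Put $R=2\delta_1+6$. Fix an absolute constant $\rho\ge\max\{\rho_0,400R\}$, large enough for the proof of Lemma \ref{lift} below. In $X$ the hyperbolicity constant tends to $0$ as $N\to\infty$. By Lemma \ref{axes}, the overlaps of the translates of $Y$ are $O(N^{-1/2})$, while the stable translation length of $\omega$ is at least a constant times $N^{1/2}$. So Theorem \ref{sc} applies.

Since $WN^{-3/2}\to0$, Lemma \ref{hnn}(2),(3) shows that $\psi$ varies by $O(\eps)$ along any geodesic of $X$ avoiding the unit ball $B_X(1,1)$, and also on each set $gY\setminus B_X(1,1)$. We extend $\psi$ to $\dot X$ by giving it, on the open cone over $gY$, its value at a chosen point of $gY\setminus B_X(1,1)$.

\begin{lemma}\label{cone}
On $\dot X$ the following hold.
\begin{enumerate}
\item $\psi_x$ and $\psi_y$ are $(\theta+O(\eps))$-transverse for all distinct $x,y\in G'$.
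\item If $p,q\in B(1,10R)$ and $(p|q)_1\ge6$, then $|\psi(p)-\psi(q)|=O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $z\in gY$ at $X$-distance more than $1$ from $x$ and $y$. On the open cone over $gY$, both $\psi_x$ and $\psi_y$ are within $O(\eps)$ of their values at $z$. Apply Lemma \ref{hnn}(1).

(2) Join $p$ to $q$ by a path of length at most $d(p,q)+1\le20R+1$. It stays at distance at least $(p|q)_1-\frac12>5$ from $1$. As $R$ is absolute, it suffices to show that $\psi$ changes by $O(\eps)$ between the ends of any subpath of length at most $1$.

If the subpath misses $X$, then $\psi$ is constant on it. Otherwise let $p',q'$ be its first and last points in $X$. The values of $\psi$ at the two ends are within $O(\eps)$ of $\psi(p')$ and $\psi(q')$. By \eqref{compare}, a geodesic of $X$ from $p'$ to $q'$ has length less than $2$, and so avoids $B_X(1,1)$. Hence $|\psi(p')-\psi(q')|=O(\eps)$.
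\end{proof}

For $p\in\bar X$, put $p^*=p$ if $d(1,p)\le10R$. Otherwise let $p^*$ be the point at distance $10R$ from $1$ on a chosen geodesic $[1,p]$. By Theorem \ref{sc}(3), each point $q$ of $B(1,10R)\subseteq\bar X$ has a unique lift $\tilde q$ in $B(1,10R)\subseteq\dot X$. We define $\Psi(p)$ to be the value of $\psi$ at the lift of $p^*$.

\begin{lemma}\label{descent}
On $\bar X$ the following hold.
\begin{enumerate}
\item If $(p|q)_1\ge R$, then $|\Psi(p)-\Psi(q)|=O(\eps)$.
\item $\Psi_x$ and $\Psi_y$ are $(\theta+O(\eps))$-transverse for all distinct $x,y\in\bar G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(p|p^*)_1=d(1,p^*)\ge R$, and likewise for $q$. So $(p^*|q^*)_1\ge R-2\delta_1=6$, and Lemma \ref{cone}(2) applies to the lifts.

(2) We may assume $x=1$. Suppose that $d(1,y)\ge2R$. For every $p$ we have $(p|y)_1+(p|1)_y=d(1,y)$. So by (1), either $\Psi(p)=\Psi(y)+O(\eps)$ or $\Psi_y(p)=\Psi_y(1)+O(\eps)$.

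Suppose that $d(1,y)<2R$. Then $\tilde y\in G'\setminus\{1\}$. Given $p$, put $q=p$ if $d(1,p)\le3R$. Otherwise let $q$ be the point of $[1,p]$ at distance $3R$ from $1$; then $(p|q)_1=3R$ and $(p|q)_y\ge R$. The lift of $y^{-1}q$ is $\tilde y^{-1}\tilde q$. So by (1),
\[ \Psi(p)=\psi(\tilde q)+O(\eps)\qquad\mbox{and}\qquad\Psi_y(p)=\psi_{\tilde y}(\tilde q)+O(\eps).\]
Now apply Lemma \ref{cone}(1).
\end{proof}

The last lemma shows that the classes we wish to keep are not merged.

\begin{lemma}\label{lift}
Let $\V$ be as in Theorem \ref{step} and let $v,v'\in\V$. If $\bar z\bar v\bar z^{-1}=\bar v'$ in $\bar E$, then $\bar z$ has a preimage $z\in E$ with $zvz^{-1}=v'$.
\end{lemma}

\begin{proof}
Fix a geodesic line $\Lambda$ of $\Gamma'$ at finite Hausdorff distance from $\langle v\rangle$. In $\Gamma'$, the projection of an axis to $\Lambda$ has diameter $O(N)$. Indeed, otherwise two consecutive syllables would stay boundedly close to $\langle v\rangle$. By (H4) in $E'$, their common corner would then conjugate both $b$ and $c$ into the maximal cyclic subgroup containing $v$. But $b$ and $c$ do not commute.

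So in $X$ each $gY$ projects to $\Lambda$ with diameter at most $1$. Extend the projection to $\dot X$ by sending each open cone to the projection of a point of its base. By \eqref{compare} and (H1), the ends of a path of length at most $1$ in $\dot X$ have projections at $X$-distance at most $5$. Hence $d_X\le5d_{\dot X}+5$ on $\Lambda$. By Theorem \ref{sc}(3), the image $\bar\Lambda$ of $\Lambda$ is a quasi-geodesic with these constants at scale $\rho/20$. If $\rho$ is large in terms of $\delta_1$, it is a global quasi-geodesic with absolute constants. The same holds for the corresponding line $\bar\Lambda'$ of $v'$.

The lines $\bar z\bar\Lambda$ and $\bar\Lambda'$ have the same ends, so their Hausdorff distance is bounded by an absolute constant. Hence, for some $k$, the point $\bar v'^{\,k}\bar z$ lies within an absolute distance $R_1$ of $1$. We take $\rho>20(R_1+1)$, and lift this point to $z_1\in E'$ in $B(1,R_1)$. The elements $z_1v$ and $v'z_1$ lie in $B(1,R_1+1)$ and have the same image, so they are equal. Thus $z=v'^{-k}z_1$ is a preimage of $\bar z$ in $E'$ with $zvz^{-1}=v'$.

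Suppose that $z\notin E$. Then $v$ fixes the path from $E$ to $z^{-1}E$ in the Bass--Serre tree of $E'$. Take an edge of this path. At one of its two vertices, $v$ is conjugate, within the vertex group, to a power of the copy of $u$. This vertex is not an end of the path, because $\V\cup\{u\}$ is independent. It is not an interior vertex either. Indeed, $\langle u\rangle$ is malnormal in $E$ and meets the conjugates of $\langle t\rangle$ trivially, so $v$ fixes only one edge there. This contradiction shows that $z\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Theorem \ref{sc}, $\bar E$ is torsion-free and hyperbolic, and any given finite subset of $E$ embeds in $\bar E$ when $N$ is large. In particular $\bar G\neq1$, so $\bar E$ is a fibred group. Statement (1) holds by construction. By Lemma \ref{lift}, the elements $\bar v$, $v\in\V$, are pairwise non-conjugate and have centralizers $\langle\bar v\rangle$. This proves (2).

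The image $\bar\Gamma$ of $\Gamma$ in $\bar X$ is a Cayley graph of $\bar E$, and its inclusion in $\bar X$ is a quasi-isometry. We measure distances in $\bar X$, and check the hypothesis of Lemma \ref{smooth} for $\Psi|_{\bar\Gamma}$, with $O(\eps)$ in place of $\eps$. A point of $\partial\bar E$, or a point $p\in\bar\Gamma$ with $d(1,p)>2R$, has a neighbourhood in which all Gromov products at $1$ are at least $R$. There Lemma \ref{descent}(1) applies. If $d(1,p)\le2R$, then a small neighbourhood of $p$ in $\bar\Gamma$ lifts into a single copy of $\Gamma$. Either this copy is $\Gamma$, and Proposition \ref{modified}(2) applies, or $\psi$ is constant on it.

Next let $p\in\bar G$ and $g\in S$, so that $d(p,p\bar g)\le1$. If $d(1,p)>2R$, then $|\Psi(p)-\Psi(p\bar g)|=O(\eps)$ by Lemma \ref{descent}(1). Otherwise the lifts $\tilde p$ and $\tilde pg$ lie both in $G$ or both in one branch, and the difference is at most $\theta+2\eps$.

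Lemmas \ref{smooth} and \ref{descent}(2) now give a $(\theta+O(\eps))$-coordinate $\bar f$ within $O(\eps)$ of $\Psi$. For $p\in F$ we have $\Psi(\bar p)=\psi(p)=f(p)$. The implied constants are absolute, so (3) follows by choosing first $\eps$ small and then $N$ large.
\end{proof}

\section{Quotients with prescribed Reidemeister numbers}

\begin{theorem}\label{main}
Let $G_0\neq1$ be a finitely generated group and let $\varphi_0$ be an automorphism such that $G_0\rtimes_{\varphi_0}\Z$ is torsion-free and hyperbolic. Let $\nu_1,\nu_2,\ldots$ be non-negative integers with $\nu_1\ge1$. Then $G_0$ has a torsion-free acylindrically hyperbolic quotient $G$ on which $\varphi_0$ induces an automorphism $\varphi$ with
\[ R(\varphi^n)=\sum_{k\mid n}k\,\nu_k\qquad\mbox{for all }n\ge1.\]
The quotient map can be taken to be injective on any given finite set.
\end{theorem}

\begin{proof}
The group $E_0=G_0\rtimes\langle t\rangle$ is fibred. Let $f^{(0)}$ and $a$ be given by Lemma \ref{initial}. List the elements of $E_0$ of positive height as $u_1,u_2,\ldots$. Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $G_0$, such that $F_1$ contains $a^{\pm1}$, $a^{\pm3}$ and the given finite set.

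We construct quotients $E_0\to E_1\to\cdots$, coordinates $f^{(i)}$ on $E_i$, and finite independent sets $\V_i\subseteq E_i$, starting with $\V_0=\{t\}$. Elements and their images are denoted by the same letters. At step $i$, use Lemma \ref{primitive} to add elements of height $i$ to $\V_{i-1}$, so as to get an independent set $\V_i\subseteq E_{i-1}$ with exactly $\nu_i$ elements of height $i$. In $E_{i-1}$, write $u_i$ as a positive power of a primitive element $u$. If $u$ is conjugate to an element of $\V_i$, keep the group and the coordinate unchanged. Otherwise apply Theorem \ref{step} to $\V_i$, $u$ and $F_i$, with $\eps_0=2^{-i-1}$. Each $f^{(i)}$ is a $1$-coordinate.

Let $E=G\rtimes\langle t\rangle$ be the direct limit, let $\varphi$ be conjugation by $t$ on $G$, and let $\V$ be the union of the $\V_i$. The group $G$ is torsion-free, and $F_1$ embeds in it.

Every element of $E$ of height $n\ge1$ is conjugate to a power of some $v\in\V$. Hence it is $G$-conjugate to one of the elements
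\[ t^jv^{n/k}t^{-j},\qquad\mbox{where } v\in\V,\quad k=h(v)\mbox{ divides }n,\quad0\le j<k .\]
Suppose that the elements given by $(v,j)$ and $(v',j')$ are conjugate by some $g\in G$. This already holds in some $E_i$ with $v,v'\in\V_i$. There independence gives $v=v'$. The centralizer of $v^{n/k}$ in $E_i$ is $\langle v\rangle$, so $t^{-j'}gt^j\in\langle v\rangle$, and taking heights gives $j=j'$. The formula for $R(\varphi^n)$ now follows from \eqref{torus}.

The functions $f^{(i)}$, pulled back to $G_0$, converge pointwise. The limit descends to a function $f$ on $G$ which satisfies conditions (2) and (3) of Proposition \ref{criterion}. To check condition (1), let $x,y\in G_0$ have distinct images in $G$. Then $f^{(i)}_x$ and $f^{(i)}_y$ are $1$-transverse for each $i$, with constants $\alpha_i,\alpha_i'$ say. Pass to a subsequence on which these converge in $[-\infty,\infty]$. If a limit is infinite, then at each point the corresponding inequality eventually fails, and we replace this limit by $0$. The resulting constants show that $f_x$ and $f_y$ are $1$-transverse.

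So $G$ is virtually cyclic or acylindrically hyperbolic. In the first case $G$ would be infinite cyclic, being torsion-free and non-trivial. Then $\varphi^2$ would be the identity, contradicting $R(\varphi^2)<\infty$.
\end{proof}

\begin{corollary}\label{one}
Every non-elementary torsion-free hyperbolic group has a torsion-free acylindrically hyperbolic quotient $G$ with an automorphism $\varphi$ such that $R(\varphi^n)=1$ for all $n\neq0$. For $\pi_g$, $g\ge2$, one can take $\varphi$ to be induced by any given pseudo-Anosov map. Every $\varphi$-invariant quasimorphism on $G$ is bounded.
\end{corollary}

\begin{proof}
By a theorem of Belegradek and Osin \cite[Theorem 1.1]{BO}, the given group has a non-trivial quotient $G_0$ which is the kernel of an epimorphism from a torsion-free hyperbolic group to $\Z$. For $\pi_g$ we can take $G_0=\pi_g$, since the mapping torus of a pseudo-Anosov map is a closed hyperbolic $3$-manifold \cite{Th}. Apply Theorem \ref{main} with $\nu_1=1$ and $\nu_k=0$ for $k>1$. By \eqref{torus}, $R(\varphi^{-n})=R(\varphi^n)$.

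Each element of $G$ has the form $z\varphi(z^{-1})$. The value of a $\varphi$-invariant quasimorphism at this element differs from its value at $zz^{-1}=1$ by at most twice the defect.
\end{proof}

The Reidemeister zeta function of $\varphi$ is the formal series $R_\varphi(z)=\exp\sum_{n\ge1}R(\varphi^n)z^n/n$. Its rationality in many cases is a main theme of \cite{Fe2}.

\begin{corollary}\label{zeta}
Every product $\prod_{k\ge1}(1-z^k)^{-\nu_k}$, with integers $\nu_k\ge0$ and $\nu_1\ge1$, is the Reidemeister zeta function of an automorphism of a finitely generated torsion-free acylindrically hyperbolic group with property {\rm(T)}. In particular, continuum many pairwise non-isomorphic groups of this kind do not have the $R_\infty$ property.
\end{corollary}

\begin{proof}
Start from a torsion-free cocompact lattice in ${\rm Sp}(2,1)$, which is hyperbolic and has property (T). Choose $G_0$ as in the previous proof and apply Theorem \ref{main}. Property (T) passes to quotients, and the formula for $R(\varphi^n)$ gives the stated product. The last assertion holds because a finitely generated group has only countably many automorphisms.
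\end{proof}

For example, $\nu_k=1$ gives the generating function of partitions, which has the unit circle as a natural boundary. The choice $\nu_k=k!$ gives radius of convergence zero.

\begin{remark}
The groups constructed in Theorem \ref{main} are not finitely presented. Otherwise the sequence $E_i$ would stabilize, and Lemma \ref{primitive} would give $R(\varphi)=\infty$. So this paper does not decide whether all finitely presented acylindrically hyperbolic groups have the $R_\infty$ property.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} C.~Abbott and D.~Hume, \emph{The geometry of generalized loxodromic elements}, Ann. Inst. Fourier 70 (2020); arXiv:1802.03089.

\bibitem{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{BO} I.~Belegradek and D.~Osin, \emph{Rips construction and Kazhdan property (T)}, Groups Geom. Dyn. 2 (2008); arXiv:math/0605553.

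\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992); addendum and correction, ibid. 43 (1996).

\bibitem{Bo} B.~Bowditch, \emph{A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. 11 (1998).

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Co} R.~Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. 24 (2014); arXiv:1302.6933.

\bibitem{DG1} K.~Dekimpe and D.~Gon\c{c}alves, \emph{The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups}, Bull. London Math. Soc. 46 (2014).

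\bibitem{DG2} K.~Dekimpe and D.~Gon\c{c}alves, \emph{The $R_\infty$ property for nilpotent quotients of surface groups}, Trans. London Math. Soc. 3 (2016); arXiv:1505.07974.

\bibitem{DeG} T.~Delzant and M.~Gromov, \emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. 1 (2008).

\bibitem{Fe2} A.~Fel'shtyn, \emph{Dynamical zeta functions, Nielsen theory and Reidemeister torsion}, Mem. Amer. Math. Soc. 147 (2000).

\bibitem{Fe} A.~Fel'shtyn, \emph{The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite}, J. Math. Sci. 119 (2004).

\bibitem{FIMSW} F.~Fournier-Facio, H.~Iveson, A.~Martino, W.~Sgobbi and P.~Wong, \emph{Property $R_\infty$ for groups with infinitely many ends}, arXiv:2504.12002.

\bibitem{FW} F.~Fournier-Facio and R.~Wade, \emph{Aut-invariant quasimorphisms on groups}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Ge} A.~Genevois, \emph{Negative curvature in automorphism groups of one-ended hyperbolic groups}, J. Comb. Algebra 3 (2019).

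\bibitem{GH} A.~Genevois and C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. 14 (2021).

\bibitem{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987.

\bibitem{Ji} B.~Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Hyperbolic groups and free constructions}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{La} U.~Lang, \emph{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. 5 (2013).

\bibitem{LL} G.~Levitt and M.~Lustig, \emph{Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem{MO} A.~Minasyan and D.~Osin, \emph{Acylindrically hyperbolic groups with exotic properties}, J. Algebra 522 (2019).

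\bibitem{Os1} D.~Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010).

\bibitem{Os2} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{PSZ} H.~Petyt, D.~Spriano and A.~Zalloum, \emph{Hyperbolic models for CAT(0) spaces}, Adv. Math. 450 (2024).

\bibitem{So} I.~Soroko, \emph{Property $R_\infty$ for Artin and Coxeter groups whose outer automorphisms are length-preserving}, arXiv:2610.13904.

\bibitem{SV} I.~Soroko and N.~Vaskou, \emph{Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups}, arXiv:2604.27526.

\bibitem{Su} B.~Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Th} W.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

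\end{thebibliography}

\end{document}
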